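\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title[A roadblock for restricted isometries]{A roadblock for deterministic restricted isometries: the limits of counting and squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known deterministic matrices that break the square-root bottleneck for the restricted isometry property (RIP) are analyzed with two tools: the nonnegativity of squares, and upper bounds from extremal combinatorics.
We study proofs that may use any sum of squares of degree up to a small power of the number $M$ of rows, and may quote \emph{every true} upper bound on the number of configurations in a set of columns, up to a constant factor per point.
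Suppose the number of columns is a large power of $M$.
We show that for every matrix of near-optimal coherence, no such proof demonstrates RIP at sparsity $M^{1/2+\varepsilon}$.
Thus Gershgorin's exponent is the best possible, however much cancellation the Gram matrix has.
With no assumption on coherence, no such proof reaches sparsity $M^{2/3+\varepsilon}$.
These limits apply to flat restricted orthogonality and to the power method.
\end{abstract}

\maketitle

\section{Introduction}

In compressed sensing, one observes a vector $x$ with at most $K$ nonzero entries through the measurements $\Phi x$, where $\Phi$ is an $M\times N$ matrix and $M\ll N$.
The standard way to guarantee that $x$ can be recovered is to ask that $\Phi$ nearly preserve the length of every such vector:

\begin{defn}
The \emph{restricted isometry constant} $\delta_K$ of $\Phi$ is the least $\delta$ such that
\[
\big|\|\Phi x\|^2-\|x\|^2\big|\leq\delta\|x\|^2
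\]
for all $x$ with at most $K$ nonzero entries.
If $\delta_K\leq\delta$, then $\Phi$ has the \emph{$(K,\delta)$-restricted isometry property (RIP)}.
\end{defn}

When $\delta_{2K}<\sqrt2-1$, minimizing the $\ell_1$ norm recovers $x$ stably~\cite{Candes}.
Random matrices achieve this with $K$ on the order of $M/\log N$~\cite{BDDW}, and Tao~\cite{Tao} asked for deterministic matrices that do as well.
The Gershgorin circle theorem only reaches $K\approx\sqrt M$, which is the \emph{square-root bottleneck}.
Bourgain et al.~\cite{BDFKK} raised the exponent $1/2$ slightly (see also~\cite{FKS}), and K\"ummerle and Mixon~\cite{KM} recently raised it to $2/3$.
In both constructions, $N$ is barely larger than $M$.

Bandeira, Fickus, Mixon and Wong~\cite{BFMW} asked which techniques are capable of demonstrating random-like performance.
They showed that two of them, flat restricted orthogonality and the power method, lose almost nothing on Gaussian matrices.
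What remained was to find a matrix for which the hypothesis of either technique could be verified, and they proposed to look among matrices of low coherence.

We show that when $N$ is a large power of $M$, no such matrix exists, for a broad notion of verification.
In Section~2, we define \emph{proofs by counts and squares}.
These are sum-of-squares proofs which may also quote true upper bounds on configurations, such as incidence bounds and bounds on additive energy, regardless of how those bounds are proved.
Our main result is Theorem~\ref{thm.main} in Section~3.
It says that such proofs, even with degree a small power of $M$, cannot demonstrate RIP
\begin{itemize}
\item at sparsity $M^{1/2+\varepsilon}$, for any matrix of coherence $M^{-1/2+o(1)}$ with $N\geq M^{C/\varepsilon}$;
\item at sparsity $M^{2/3+\varepsilon}$, for any matrix with $N\geq M^{C/\varepsilon}$;
\item at sparsity $M^{1-\varepsilon^2/C}$, for any matrix with $N\geq M^{1+\varepsilon}$.
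\end{itemize}
Here $C$ is an absolute constant.
The first exponent is sharp.

The closest earlier result is in~\cite[Section~2.3]{KM}, where $2/3$ is shown to be the limit of arguments that replace the Gram matrix by its entrywise absolute value.
We reach the same limit for arguments that also use its phases.
Juditsky and Nemirovski~\cite{JN} found a square-root limit, valid for every matrix, for a particular verifiable condition for $\ell_1$ recovery.
Certifying RIP is hard in the worst case~\cite{BDMS}, there is evidence that it is hard for random matrices~\cite{DKWB,WBP}, and sum-of-squares lower bounds are known for random instances of sparse principal component analysis~\cite{PR}.
These hardness results leave open whether a specially designed matrix could be easy to analyze, a point Guth~\cite{Guth} raises for large value estimates.
For deterministic inputs, Kunisky~\cite{Kunisky} extended pseudomoments on the hypercube under incoherence conditions, and Kunisky and Yu~\cite{KY} gave a degree~$4$ lower bound for cliques in Paley graphs.
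None of these sum-of-squares lower bounds allows extremal theorems as axioms.

In Section~4, we construct the fictitious set of columns that fools these proofs.
Our result is negative and produces no new RIP matrices; Section~5 describes what it leaves open, including the conjecture of~\cite{BFMW} on Paley frames.

\section{Demonstrating RIP by counts and squares}

\subsection{The rules}

Throughout, $\Phi=[\varphi_1\cdots\varphi_N]$ is real or complex with unit-norm columns, and its \emph{coherence} is $\max_{i\neq j}|\langle\varphi_i,\varphi_j\rangle|$.
We describe a set of columns by its indicator vector $s\in\{0,1\}^N$, and we write $|s|:=\sum_is_i$ and $s_A:=\prod_{i\in A}s_i$.

A \emph{count} of degree $a\geq1$ is a function $c(s)=\sum_{|A|=a}c_As_A$ with every $c_A\geq0$.
Its extremal value is
\[
\ex_K(c):=\max\{c(s):s\in\{0,1\}^N,\ |s|\leq K\}.
\]
For example, $c(s)$ could be the number of incidences, or of additive quadruples of distinct elements, in the support of $s$.

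\begin{defn}
\label{defn.proof}
A function $f\colon\{0,1\}^N\to\mathbb{R}$ has a \emph{$(K,d)$-proof} if
\begin{equation}
\label{eq.proof}
f=\Sigma+\Sigma'\cdot(K-|s|)+\Sigma''\cdot(|s|-\tfrac K2)+\sum_j\Sigma_j\cdot\big(4^{\deg c_j}\ex_K(c_j)-c_j\big)
\end{equation}
on $\{0,1\}^N$, where each $c_j$ is a count of degree $\leq d$, and each of $\Sigma,\Sigma',\Sigma'',\Sigma_j$ is a sum of squares of real polynomials of degree $\leq d$.
We let $\Lambda_{K,d}(\Phi)$ denote the infimum of all $\Lambda$ for which $\Lambda K-\|\Phi s\|^2$ has a $(K,d)$-proof.
\end{defn}

In words, \eqref{eq.proof} shows that $f(s)\geq0$ whenever $K/2\leq|s|\leq K$.
Without the final sum, it is an ordinary sum-of-squares proof.
The final sum supplies every extremal upper bound at no cost, with no limit on the number of terms or the size of the coefficients.
The factor $4^{\deg c_j}$ reflects that extremal theorems typically determine orders of magnitude.
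Exact counts would beg the question: the exact value of $\ex_K(c)$ for $c=\sum_{i\neq j}(1+\operatorname{Re}\langle\varphi_i,\varphi_j\rangle)s_is_j$ determines the maximum of $\|\Phi s\|^2$ over $|s|=K$.

Note that $\|\Phi s\|^2\leq(1+\delta_K)K$ is a very special case of RIP.
So if $\Lambda_{K,d}(\Phi)>2$, then these rules cannot demonstrate $\delta_K\leq1$.
Allowing extra variables $x_i$ with $s_ix_i=x_i$ does not help, since we may substitute $x=s$.
Also, deleting columns cannot increase $\Lambda_{K,d}$, as one sees by setting the corresponding $s_i$ to zero in \eqref{eq.proof}.

\subsection{Familiar techniques}

Let $G(s)$ be the matrix with zero diagonal whose other entries are $s_is_j\langle\varphi_i,\varphi_j\rangle$.
Following~\cite{KM}, let $\Delta_K$ be the largest spectral norm of the entrywise absolute value of $G(s)$ over $|s|\leq K$.
If the coherence is $\mu$, then Gershgorin's theorem gives $\Delta_K\leq(K-1)\mu$.
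The three parts of the following lemma concern absolute values, flat restricted orthogonality, and the power method, respectively.

\begin{lem}
\label{lem.familiar}
\begin{itemize}
\item[(i)] $\Lambda_{K,2}(\Phi)\leq1+16\Delta_K$.
\item[(ii)] If $\hat\theta K-\operatorname{Re}\langle\sum_{i\in\mathcal I}s_i\varphi_i,\sum_{j\notin\mathcal I}s_j\varphi_j\rangle$ has a $(K,d)$-proof for every $\mathcal I\subseteq\{1,\ldots,N\}$, then $\Lambda_{K,d}(\Phi)\leq1+4\hat\theta$.
\item[(iii)] If $\delta>0$, $d\geq q+2$ and $\delta^{2q}-\mathrm{Tr}[G(s)^{2q}]$ has a $(K,d)$-proof, then $\Lambda_{K,d}(\Phi)\leq1+\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Write $G=G(s)$.
Since $\|\Phi s\|^2=|s|+s^*Gs$, it suffices to bound $s^*Gs$.

For (i), take $c=\sum_{i\neq j}|\langle\varphi_i,\varphi_j\rangle|s_is_j$.
Then $c-s^*Gs$ is a nonnegative combination of the squares $(s_is_j)^2$, and $\ex_K(c)\leq K\Delta_K$.

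For (ii), averaging over $\mathcal I$ gives a proof for $\hat\theta K-\frac14s^*Gs$.

For (iii), the univariate polynomial $x^{2q}-2q\delta^{2q-1}x+(2q-1)\delta^{2q}$ is nonnegative, and hence a sum of squares.
Therefore
\[
\|G^qs\|^2-2q\delta^{2q-1}s^*Gs+(2q-1)\delta^{2q}|s|
\]
is a sum of squares.
By Lagrange's identity, so is $|s|\|G^q\|_F^2-\|G^qs\|^2$.
On $\{0,1\}^N$, the polynomials being squared have degree $\leq q+2$.
Adding these two expressions to
\[
(K-|s|)\big(\|G^q\|_F^2+(2q-1)\delta^{2q}\big)+K\big(\delta^{2q}-\|G^q\|_F^2\big)
\]
gives $2q\delta^{2q-1}(\delta K-s^*Gs)$.
\end{proof}

By (i), the matrices of~\cite{KM} satisfy $\Lambda_{K,2}=1+o(1)$ with $K=M^{2/3-o(1)}$, whether or not the incidence theorem behind them has a sum-of-squares proof.

\section{The bottleneck for counts and squares}

We now state the main result:

\begin{thm}
\label{thm.main}
Fix $0<\varepsilon\leq\frac12$, and let $M$ be sufficiently large.
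Let $\Phi$ be any $M\times N$ matrix with unit-norm columns and coherence $\mu$, and let $K\leq M$.
\begin{itemize}
\item[(i)] If $N\geq M^{40/\varepsilon}$ and $K\geq\mu M^{1+\varepsilon}$, then $\Lambda_{K,d}(\Phi)\geq M^{\varepsilon/3}$ for all $d\leq M^{\varepsilon/25}$.
\item[(ii)] If $N\geq M^{40/\varepsilon}$ and $K\geq M^{2/3+\varepsilon}$, then the same conclusion holds.
\item[(iii)] Put $\gamma=\varepsilon^2/600$. If $N\geq M^{1+\varepsilon}$, $K\geq M^{1-\gamma}$ and $\delta_K\leq1$, then $\Lambda_{K,d}(\Phi)\geq M^{\gamma}$ for all $d\leq M^\gamma$.
\end{itemize}
\end{thm}

Suppose $\mu=M^{-1/2+o(1)}$.
For $N$ any fixed power of $M$, this holds for DeVore's matrices~\cite{DeVore} and, with high probability, for normalized Gaussian matrices.
Lemma~\ref{lem.familiar}(i) then gives $\Lambda_{K,2}=1+o(1)$ for $K\leq M^{1/2-\varepsilon}$, so the exponent $1/2$ in (i) is sharp.
For Gaussian matrices, the inequality that cannot be proved is true all the way to $K\approx M/\log N$.
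By Lemma~\ref{lem.familiar}, the same limits apply to verifying flat restricted orthogonality and to verifying the hypothesis of the power method.

All three parts follow from one estimate, which we prove in the next section:

\begin{thm}
\label{thm.quant}
For every integer $p\geq1$, there is a $D_0$ with the following property.
Let $\Phi$ be a real $M\times N$ matrix with unit-norm columns and coherence $\leq\mu$.
Suppose $L\geq1$ and the integers $D\geq\max\{D_0,\log N\}$ and $K\geq D^2$ satisfy
\begin{equation}
\label{eq.hyp}
K(L\mu D^6)^{p/2}\leq1,\qquad K(LD)^{4p+2}\leq N.
\end{equation}
Then $\Lambda_{K,d}(\Phi)\geq\frac{KL}{2M}$ for all $1\leq d\leq\frac{D}{p+1}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Stacking the real and imaginary parts of $\Phi$ preserves $\|\Phi s\|$, and increases neither the coherence nor $\delta_K$.
So we may take $\Phi$ to be real with $2M$ rows.

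We prove (i) assuming only that $N\geq M^{36/\varepsilon}$ and that $\mu$ is an upper bound on the coherence.
The Welch bound~\cite{Welch} gives $\mu\geq1/(2\sqrt M)$, and so $K\geq\sqrt M$.
Take
\[
p=\lceil8/\varepsilon\rceil,\qquad L=M^{1+\varepsilon/2}/K,\qquad D=\lfloor M^{\varepsilon/24}\rfloor,
\]
and keep only $M^{4p+3}\leq M^{36/\varepsilon}$ of the columns.
Since $L\mu D^6\leq M^{-\varepsilon/4}$ and $LD\leq M$, Theorem~\ref{thm.quant} applies and gives $\Lambda_{K,d}\geq M^{\varepsilon/2}/4$.

For (ii), we use an observation from~\cite{KM}: a column of an RIP matrix has few large inner products.
Suppose $\Lambda_{K,d}<M^{\varepsilon/3}$, and put $\mu':=M^{\varepsilon/4}K^{-1/2}$.
If some column had inner product $>\mu'$ with each of $K$ others, then their sum would have squared norm $>M^{\varepsilon/2}K$, which is impossible.
The same goes for inner products $<-\mu'$.
Choosing greedily, we find $N/(2K)\geq M^{36/\varepsilon}$ columns with coherence $\leq\mu'$.
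Since $K\geq\mu'M^{1+\varepsilon}$, this contradicts the previous paragraph.

For (iii), put $\mu':=M^{-\varepsilon/5}$.
The squared inner products of one column with any $K-1$ others sum to at most $\delta_K^2\leq1$.
Hence each column has at most $M^{2\varepsilon/5}$ inner products with other columns of modulus $>\mu'$, and we can greedily choose $\lceil M^{1+\varepsilon/2}\rceil$ columns with coherence $\leq\mu'$.
Take $p=\lceil12/\varepsilon\rceil$, $L=M^{3\gamma}$ and $D=\lfloor M^{2\gamma}\rfloor$.
Then $L\mu'D^6\leq M^{-\varepsilon/6}$ and $(LD)^{4p+2}\leq M^{255\gamma/\varepsilon}\leq M^{\varepsilon/2}$, and so Theorem~\ref{thm.quant} gives $\Lambda_{K,d}\geq M^{2\gamma}/4$.
\end{proof}

\section{A fictitious set of columns}

In this section, we prove Theorem~\ref{thm.quant}.
From here on, constants in $O(\cdot)$ depend only on $p$, and $o(1)$ tends to zero as $D\to\infty$ with $p$ fixed, uniformly in everything else.
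Put
\[
\lambda:=\sqrt L,\qquad k:=\tfrac34K,\qquad\rho:=k/N,\qquad n:=3D^2,\qquad\kappa:=4L\mu D^2.
\]
Then \eqref{eq.hyp} gives
\begin{equation}
\label{eq.small}
\rho\leq(LD)^{-4p-2},\qquad\kappa\leq4D^{-4},\qquad k\kappa^{p/2}\leq2D^{-2}.
\end{equation}

\subsection{The functional}

Let $z$ be a standard Gaussian vector in $\mathbb{R}^M$, and put $g_i:=\langle\varphi_i,z\rangle$.
We would like to pretend that about $k$ columns have $g_i\approx\lambda$, because their sum would then have norm at least about $k\lambda/\sqrt M$.

Let $H_j$ denote the monic Hermite polynomials for the standard Gaussian.
They satisfy
\begin{equation}
\label{eq.appell}
H_m(\xi+h)=\sum_{r+j=m}\binom mr h^rH_j(\xi).
\end{equation}
Define
\[
\ell(\xi):=e^{\lambda\xi-\lambda^2/2}=\sum_{j\geq0}\frac{\lambda^j}{j!}H_j(\xi),
\qquad
\ell_0(\xi):=\sum_{j\leq2p}\frac{\lambda^j}{j!}H_j(\xi),
\]
and put $\psi(1,\xi):=\rho\ell(\xi)$ and $\psi(0,\xi):=-\rho\ell_0(\xi)$.
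For any function $f(s,z)$ which is polynomial in $z$, define
\begin{equation}
\label{eq.Z}
Z[f]:=\sum_{|B|\leq n}\ \sum_{\substack{s\in\{0,1\}^N\\ \operatorname{supp}(s)\subseteq B}}\E\bigg[f(s,z)\prod_{i\in B}\psi(s_i,g_i)\bigg].
\end{equation}
The weight $\rho\ell$ selects column $i$ and shifts $g_i$ by $\lambda$.
The weight $-\rho\ell_0$ hides this shift from the first $2p$ moments of $g_i$.
Since some weights are negative, $Z$ need not be an expectation, but it behaves like one on low-degree polynomials:

\begin{lem}
\label{lem.Z}
There is a vector space $\mathcal V$, containing the coordinates of $z$ and all polynomials in $s$ of degree $\leq d$, such that every $f\in\mathcal V$ satisfies
\begin{itemize}
\item[(i)] $Z[f^2]\geq0$,
\item[(ii)] $Z[|s|f^2]=(1+o(1))kZ[f^2]$, and
\item[(iii)] $Z[cf^2]\leq4^a\ex_K(c)Z[f^2]$ for every count $c$ of degree $a\leq D$.
\end{itemize}
Moreover,
\begin{itemize}
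\item[(iv)] each of $Z[1]$, $Z[\|z\|^2]/M$ and $Z[\langle z,\Phi s\rangle]/(k\lambda)$ is $1+o(1)$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm.quant}]
Suppose $\Lambda K-\|\Phi s\|^2$ has a $(K,d)$-proof.
By (i)--(iii), $Z$ is nonnegative on each term of \eqref{eq.proof}.
By (i), it also satisfies the Cauchy--Schwarz inequality on $\mathcal V$.
Thus
\[
\Lambda KZ[1]\geq Z[\|\Phi s\|^2]\geq\frac{Z[\langle z,\Phi s\rangle]^2}{Z[\|z\|^2]}=(1+o(1))\frac{9K^2L}{16M}.\qedhere
\]
\end{proof}

Several ingredients here have precedents.
Weighting each selected point is in the spirit of Feige and Krauthgamer~\cite{FK}, and the need to correct such weights is familiar from the planted clique problem~\cite{BHKKMP}.
Hiding a signal by matching Gaussian moments is standard in statistical query lower bounds~\cite{DKS}.
Below, we use the apolar inner product on polynomials, as Kunisky~\cite{Kunisky} does.

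\subsection{Nearly orthonormal polynomials}

To prove Lemma~\ref{lem.Z}, we write down polynomials which are nearly orthonormal under $Z$.
We start with a single column.
Let $h$ and $t$ be formal variables with $t^2=0$, and let $\Pi$ keep the terms $H_0(\xi),\ldots,H_p(\xi)$ of a Hermite expansion in $\xi$.
Put
\[
\beta(h):=\sum_{r\leq p}\frac{(\lambda h)^r}{r!},\qquad
\Omega(\xi,h):=\beta(h)\ell(\xi)-\ell_0(\xi+h).
\]
By \eqref{eq.appell}, we have
\begin{equation}
\label{eq.Q0}
Q_0:=-\Pi[\Omega+t\ell]=\sum_{\substack{r>p\\ r+j\leq2p}}\frac{\lambda^{r+j}}{r!\,j!}h^rH_j(\xi)-t\sum_{j\leq p}\frac{\lambda^j}{j!}H_j(\xi).
\end{equation}
Define $Q(\xi,h,t)$ by iterating the equation
\begin{equation}
\label{eq.Q}
Q=Q_0-\rho\,\Pi[\Omega Q];
\end{equation}
the Appendix verifies that the iteration converges.
Then $Q$ has degree $\leq p$ in $\xi$, and like $Q_0$, it lies in the ideal $(h^{p+1},t)$.
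For $s\in\{0,1\}$, put
\[
u(s,g;h,t):=\big(1+\rho Q(g-h,h,t)\big)\big(1+s(\beta(h)e^{-\lambda h}-1)\big)+ste^{-\lambda h}.
\]

Now take commuting formal variables $y=(y_1,\ldots,y_M)$ and $t_1,\ldots,t_N$ with $t_i^2=0$, and put $h_i:=\langle\varphi_i,y\rangle$.
For a multi-index $\alpha$ and a set $T$ of columns, put
\[
\nu_{\alpha,T}:=\frac{y^\alpha}{\sqrt{\alpha!}}\prod_{i\in T}\sqrt\rho\,t_i.
\]
We define polynomials $P_{\alpha,T}(s,z)$ by the generating function
\[
\mathcal P:=e^{\langle y,z\rangle-\|y\|^2/2}\prod_{i=1}^Nu(s_i,g_i;h_i,t_i)=\sum_{\alpha,T}P_{\alpha,T}\,\nu_{\alpha,T},
\]
and we let $\mathcal V$ be the span of the $P_{\alpha,T}$ with $|\alpha|+|T|\leq D$.
Note that $P_{0,\emptyset}=1$, and the $P_{\alpha,\emptyset}$ with $|\alpha|=1$ are the coordinates of $z$.

\begin{lem}
\label{lem.span}
$\mathcal V$ contains every polynomial in $s$ of degree $\leq\frac{D}{p+1}$.
\end{lem}

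\begin{proof}
Give each coordinate of $y$ and $z$ weight $1$, and give each $s_i$ and $t_i$ weight $p+\frac12$.
Recall that $Q$ and $\beta(h)e^{-\lambda h}-1$ lie in $(h^{p+1},t)$, and that $Q$ has degree $\leq p$ in $\xi$.
So in every term of $u(s_i,g_i;h_i,t_i)$ other than $1$ and $s_it_i$, the weight in $(s,z)$ is strictly less than the weight in $(y,t)$.
Hence $P_{\alpha,T}$ is a nonzero multiple of $z^\alpha s_T$ plus terms of lower weight.
By induction on the weight, $\mathcal V$ contains every monomial of weight $\leq D$.
\end{proof}

Let $\mathcal F$ be the space of series in $(y,t)$ modulo terms of degree $>D$, with the $\nu_{\alpha,T}$ as an orthonormal basis.
We use primes for a second copy of the formal variables.
Any series in $(y,t,y',t')$ then defines a matrix on $\mathcal F$, whose entries are the coefficients of $\nu_{\alpha,T}^{}\nu'_{\alpha',T'}$, and we write $\|\cdot\|_2$ for its spectral norm.
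For example, $e^{\langle y,y'\rangle}\prod_i(1+\rho t_it_i')$ is the identity matrix $\mathrm I$, and $Z[\mathcal P\mathcal P']$ is the Gram matrix of our polynomials.

\subsection{Estimating the Gram matrix}

To compute $Z[\mathcal P\mathcal P']$, we apply the Gaussian change of variables
\[
\E\big[e^{\langle y,z\rangle-\|y\|^2/2}e^{\langle y',z\rangle-\|y'\|^2/2}\Psi(z)\big]=e^{\langle y,y'\rangle}\,\E\Psi(z+y+y')
\]
coefficient by coefficient.
This replaces $g_i$ by $g_i+h_i+h_i'$.
To describe the effect on one column, write $\beta=\beta(h)$ and $\beta'=\beta(h')$, and define
\begin{align*}
w&:=1+\rho Q(\xi+h',h,t),\qquad w':=1+\rho Q(\xi+h,h',t'),\\
U&:=(ww'-1)/\rho,\\
X&:=\ell(\xi)(\beta w+t)(\beta'w'+t'),\\
V&:=U+X-\ell_0(\xi+h+h')ww'-tt'.
\end{align*}
For such a \emph{symbol} $Y(\xi,h,t,h',t')$, write $Y(i):=Y(g_i,h_i,t_i,h_i',t_i')$.
We have $\ell(\xi+h+h')=\ell(\xi)e^{\lambda(h+h')}$.
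So after the change of variables, column $i$ contributes the following factor to \eqref{eq.Z}:
\begin{equation}
\label{eq.factors}
\begin{array}{ll}
1+\rho U(i)&\text{if }i\notin B,\\
\rho X(i)&\text{if }i\in B\text{ and }s_i=1,\\
\rho\big(t_it_i'+V(i)-U(i)\big)&\text{if }i\in B\text{ and we sum over }s_i.
\end{array}
\end{equation}

The coefficients of our symbols are polynomials in $\xi$ plus $\ell(\xi)$ times polynomials in $\xi$.
Their Hermite series converge in every Gaussian $L^q$ with $q<\infty$, so we may multiply them and take expectations term by term.
Expand
\[
Y=\sum Y_{b,r,b',r',j}\,t^bh^r(t')^{b'}(h')^{r'}H_j(\xi),\qquad b,b'\in\{0,1\},
\]
and define the \emph{size} of $Y$ by
\[
[Y]:=\sum|Y_{b,r,b',r',j}|\,\omega_{b,r}\,\omega_{b',r'}\,\kappa^{j/2}\lambda^{-j}\sqrt{j!},
\]
where
\[
\omega_{0,r}^2:=D^r(\rho+k\mu^r),\qquad\omega_{1,r}^2:=D^{r+1}.
\]
Define $[Y]_*$ in the same way, but using
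\[
\tilde\omega_{0,r}^2:=D^r(\rho+0.81\mu^r),\qquad\tilde\omega_{1,r}^2:=D^r.
\]
The purpose of $Q$ is to make $V$ small.
The following lemma is proved in the Appendix.

\begin{lem}
\label{lem.sizes}
We have $[V]=o(1)$, $[U]\leq e^D$, $[X-1]=o(k)$, $[X]_*\leq3.7$ and $[\xi\ell(\xi)]=O(k\lambda)$.
\end{lem}

The next lemma passes from one column to many.
It is the only place where we use the coherence of $\Phi$ or the extremal value of a count.

\begin{lem}
\label{lem.product}
Let $Y_1,\ldots,Y_m$ be symbols with $m\leq4D^2$, and let $c$ be a count of degree $a\leq\min\{m,D\}$.
For each tuple $\ii=(i_1,\ldots,i_m)$ of distinct columns, put $c_\ii:=c_{\{i_1,\ldots,i_a\}}/a!$, and let $\mathcal D_\ii$ be a series in $(y,t,y',t')$ with $\|\mathcal D_\ii\|_2\leq1$.
Then
\[
\bigg\|\sum_\ii c_\ii\,\mathcal D_\ii\,\E\prod_{l=1}^m\rho Y_l(i_l)\bigg\|_2\leq\ex_K(c)\prod_{l\leq a}[Y_l]_*\prod_{l>a}[Y_l].
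\]
This also holds for $a=0$, with $c_\ii=\ex_K(c)=1$.
\end{lem}

\begin{proof}
By the triangle inequality, we may assume
\[
Y_l=t^{b_l}h^{r_l}(t')^{b_l'}(h')^{r_l'}H_{n_l}(\xi).
\]
Put $n_*:=\sum_ln_l$.
By Wick's formula~\cite[Chapter~3]{Janson}, $\E\prod_lH_{n_l}(g_{i_l})$ is a sum over the perfect matchings of $n_*$ points, of which $n_l$ belong to column $i_l$, in which no pair lies within one column.
Each matching contributes a product of $n_*/2$ inner products of distinct columns.
There are at most $\sqrt{n_*!}\leq m^{n_*/2}\prod_l\sqrt{n_l!}$ matchings, and $m\mu\leq\kappa/L$, so
\begin{equation}
\label{eq.wick}
\bigg|\E\prod_lH_{n_l}(g_{i_l})\bigg|\leq\prod_l\kappa^{n_l/2}\lambda^{-n_l}\sqrt{n_l!}.
\end{equation}

Let $F_\ii$ be the operator on $\mathcal F$ of multiplication by $\prod_l\sqrt\rho\,t_{i_l}^{b_l}h_{i_l}^{r_l}$, and define $F_\ii'$ likewise with the primed exponents.
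The term of $\ii$ is $c_\ii F_\ii\mathcal D_\ii(F_\ii')^*$ times the expectation in \eqref{eq.wick}.
By the Cauchy--Schwarz inequality, it suffices to show that every unit vector $v\in\mathcal F$ satisfies
\begin{equation}
\label{eq.bessel}
\sum_\ii c_\ii\|F_\ii^*v\|^2\leq\ex_K(c)\prod_{l\leq a}\tilde\omega_{b_l,r_l}^2\prod_{l>a}\omega_{b_l,r_l}^2.
\end{equation}

Write $v=\sum_Tv_T(y)\nu_{0,T}$, so that $\sum_T\|v_T\|^2=1$.
The adjoint of multiplication by $\sqrt\rho\,t_i$ removes $i$ from $T$, and gives zero if $i\notin T$.
The adjoint of multiplication by $h_i$ is the derivative in the direction $\varphi_i$.
Put $R:=\sum_lr_l$ and $\varphi_\ii:=\bigotimes_l\varphi_{i_l}^{\otimes r_l}$, and write $\ii\prec T$ if $i_l\in T$ whenever $b_l=1$.
Then
\[
\|F_\ii^*v\|^2=\rho^{\#\{l:b_l=0\}}\sum_{T:\,\ii\prec T}\big\|\langle\varphi_\ii,\nabla^Rv_T\rangle\big\|^2.
\]
Euler's identity gives $\|\nabla f\|^2\leq D\|f\|^2$ for $f$ of degree $\leq D$, and so $\|\nabla^Rv_T\|^2\leq D^R\|v_T\|^2$.
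Next, the nonzero eigenvalues of $\sum_{\ii\prec T}c_\ii\varphi_\ii^{}\varphi_\ii^*$ are those of the matrix $(\langle\varphi_\jj,\varphi_\ii\rangle c_\ii)_{\jj,\ii\prec T}$.
Applying Gershgorin's theorem to this matrix, the left-hand side of \eqref{eq.bessel} is at most
\begin{equation}
\label{eq.gersh}
D^R\max_{|T|\leq D}\max_\jj\sum_\ii c_\ii\prod_{b_l=1}1_{i_l\in T}\prod_{b_l=0}\rho\big(1_{i_l=j_l}+\mu^{r_l}\big).
\end{equation}

For $l>a$, summing over $i_l$ gives a factor of at most $D$ if $b_l=1$, and at most $\rho+k\mu^{r_l}$ if $b_l=0$.
For the remaining indices, let $S$ be the union of $T$, $\{j_1,\ldots,j_a\}$ and a uniformly random set of $K-2D$ columns, so that $|S|\leq K$.
Any $a'\leq D$ given columns lie in the random set with probability at least $\pi^{a'}$, where $\pi:=(K-3D)/N$.
Hence for distinct $i_1,\ldots,i_a$,
\[
\prod_{\substack{l\leq a\\b_l=1}}1_{i_l\in T}\prod_{\substack{l\leq a\\b_l=0}}\big(1_{i_l=j_l}+\mu^{r_l}\big)
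\leq\Pr[i_1,\ldots,i_a\in S]\prod_{\substack{l\leq a\\b_l=0}}\Big(1+\frac{\mu^{r_l}}{\pi}\Big).
\]
Summing these probabilities against $c_\ii$ gives the expected value of $c$ on $S$, which is at most $\ex_K(c)$.
Since $\rho/\pi\leq0.81$, \eqref{eq.gersh} now gives \eqref{eq.bessel}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.Z}]
By Lemma~\ref{lem.span}, $\mathcal V$ contains the required polynomials.
Fix a set $A$ of $a\leq D$ columns, possibly empty.
In $Z[s_A\mathcal P\mathcal P']$, each $i\in A$ lies in $B$ and has $s_i=1$.
Multiply out the factors \eqref{eq.factors} of the other columns.
Let $I$, $J$ and $W$ be the sets of columns which contribute $\rho t_it_i'$, $\rho V(i)$ and $\pm\rho U(i)$, respectively.
Summing over the choices of $W\cap B$ produces the coefficient
\[
\chi:=\sum_{0\leq m\leq n-a-|I|-|J|}(-1)^m\binom{|W|}{m}.
\]
Thus
\begin{equation}
\label{eq.expansion}
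Z[s_A\mathcal P\mathcal P']=\sum_{J,W}\mathcal D_{A,J,W}\,\E\bigg[\prod_{i\in A}\rho X(i)\prod_{i\in J}\rho V(i)\prod_{i\in W}\rho U(i)\bigg],
\end{equation}
where $A,I,J,W$ are disjoint and
\[
\mathcal D_{A,J,W}:=e^{\langle y,y'\rangle}\sum_I\chi\prod_{i\in I}\rho t_it_i'.
\]
The matrix $\mathcal D_{A,J,W}$ is diagonal, and each of its entries is zero or a value of $\chi$.

Since $U$ vanishes at $h=t=h'=t'=0$, only terms with $|W|\leq2D$ and $|I|\leq D$ affect the matrix of \eqref{eq.expansion}.
For these terms, we have $|\chi|\leq4^D$, and $\chi=0$ if $a+|J|>n$.
So at most $n+2D\leq4D^2$ symbols appear in each term.
Furthermore, if $|J|\leq n-4D$, then $\chi=1$ for $W=\emptyset$ and $\chi=0$ otherwise.

Now sum \eqref{eq.expansion} against the coefficients of a count $c$ (or take $c=1$ and $a=0$), and apply Lemma~\ref{lem.product} for each value of $|J|$ and $|W|$.
The terms with $J\cup W\neq\emptyset$ have total norm at most $\eta\,\ex_K(c)[X]_*^a$, where
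\[
\eta:=\sum_{j\geq1}[V]^j+4^D\sum_{j>n-4D}[V]^j\sum_{m\leq2D}[U]^m.
\]
By Lemma~\ref{lem.sizes}, the first sum is $o(1)$ and the rest is $O(4^De^{-D^2+4D})$, so $\eta=o(1)$.

When $a=0$, the term with $J=W=\emptyset$ is $\mathrm I$, and so
\begin{equation}
\label{eq.gram}
\|Z[\mathcal P\mathcal P']-\mathrm I\|_2=o(1).
\end{equation}
This proves (i) and the first two claims of (iv).
When $a\geq1$, we also apply Lemma~\ref{lem.product} to the term with $J=W=\emptyset$, and we get
\[
\|Z[c\mathcal P\mathcal P']\|_2\leq(1+\eta)3.7^a\ex_K(c).
\]
Together with \eqref{eq.gram}, this proves (iii).

For (ii), sum \eqref{eq.expansion} over singletons $A$, and use the $a=0$ case of Lemma~\ref{lem.product}, so that $X$ is measured by $[X]=O(k)$.
Discarding the terms with $J\cup W\neq\emptyset$ costs $\eta[X]=o(k)$ in norm.
Replacing $X$ by $1$ in what remains costs $[X-1]=o(k)$.
We are left with $\rho\sum_i\mathcal D_{\{i\},\emptyset,\emptyset}$, a diagonal matrix with entries between $\rho(N-D)$ and $\rho N=k$.
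Hence $\|Z[|s|\mathcal P\mathcal P']-k\mathrm I\|_2=o(k)$, and (ii) follows from \eqref{eq.gram}.

Finally, \eqref{eq.Z} gives
\[
Z[\langle z,\Phi s\rangle]=\sum_i\sum_{\substack{J\not\ni i\\|J|<n}}\E\bigg[\rho g_i\ell(g_i)\prod_{j\in J}\rho(\ell-\ell_0)(g_j)\bigg].
\]
The terms with $J=\emptyset$ sum to $k\lambda$.
Since $\ell-\ell_0$ is the value of $V$ at $h=t=h'=t'=0$, its size is at most $[V]$.
By Lemmas~\ref{lem.sizes} and~\ref{lem.product}, the other terms sum to $o(k\lambda)$.
\end{proof}

\section{The roads that remain}

Theorem~\ref{thm.main} leaves three ways forward.

First, it says nothing when $N\leq M^{1+o(1)}$.
In particular, the Paley frame has $N=2M$, so we neither prove nor obstruct the conjecture of~\cite{BFMW}.
Our construction needs a surplus of columns in order to match $2p$ Gaussian moments.

Second, one may use an argument that does not fit Definition~\ref{defn.proof}.
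By part (iii), any solution of Tao's problem with $N\geq M^{1+\varepsilon}$ must do so.
Sharper incidence or sum-product theorems will not suffice as long as they enter as upper bounds on low-degree counts, since the true orders of magnitude are already granted.

Third, one may give up low coherence, as in~\cite{KM}.
When $N$ is a large power of $M$, part (i) shows that this is necessary in order to reach an exponent bounded away from $1/2$ by counts and squares.
Part (ii) shows that it cannot go past $2/3$.
We do not know whether $2/3$ is attained in this regime.
We expect the advantage to disappear when there are enough columns:

\begin{conj}
Fix $\varepsilon>0$ and $d\geq2$.
If $N\geq\exp(M^\varepsilon)$ and $M^{1/2+\varepsilon}\leq K\leq M$, then $\Lambda_{K,d}(\Phi)\to\infty$ as $M\to\infty$, uniformly over $M\times N$ matrices $\Phi$ with unit-norm columns.
\end{conj}

\section{Appendix}

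Here we verify that $Q$ is well defined and prove Lemma~\ref{lem.sizes}.
Put $\sigma:=\sqrt{LD}$, so that $\rho\sigma^{8p}\leq D^{-2}$ by \eqref{eq.small}.
For a series $R$ in $\xi,h,t,h',t'$, let $\|R\|$ be the sum of the absolute values of its coefficients, where a monomial of total degree $m$ in $\xi,h,h'$ is weighted by $\sigma^m$.
This norm is submultiplicative.
We have $\|\beta\|=O(\sigma^{2p})$, while $\|Q_0\|$ and $\|\ell_0(\xi+h+h')\|$ are $O(\sigma^{4p})$.

By \eqref{eq.appell}, the Hermite coefficients of a function $f$ are the Taylor coefficients of $\zeta\mapsto\E f(\xi+\zeta)$, with $\xi$ standard Gaussian.
For $f=\xi^m\ell(\xi)$, this function is $e^{\lambda\zeta}\E(\xi+\lambda+\zeta)^m$.
So for $m\leq4p$, the coefficient of $H_j$ in $\xi^m\ell(\xi)$ is
\begin{equation}
\label{eq.coef}
O\big(\lambda^{m+j}(j+1)^m/j!\big).
\end{equation}
In particular, $\|\Pi[\xi^m\ell]\|=O(\sigma^{m+2p})$, and clearly $\|\Pi[\xi^m]\|=O(\sigma^m)$.
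Thus $R\mapsto\Pi[\Omega R]$ has norm $O(\sigma^{4p})$ on series of degree $\leq p$ in $\xi$.
Since $\rho\sigma^{4p}=o(1)$, the iteration \eqref{eq.Q} converges, and
\begin{equation}
\label{eq.Qnorm}
\|Q\|=O(\sigma^{4p}),\qquad\|Q-Q_0\|=O(\rho\sigma^{8p})=O(D^{-2}).
\end{equation}
We will need one more consequence of \eqref{eq.coef}.
If $Y=R_0+\ell R_1$, where $R_0$ and $R_1$ have degree $\leq4p$ in $\xi$, then
\begin{equation}
\label{eq.crude}
\sum|Y_{b,r,b',r',j}|\,D^{(r+r')/2}\lambda^{-j}\sqrt{j!}=O(\|R_0\|+\|R_1\|).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem.sizes}]
We always have $\omega_{b,r}^2\leq2kD^r$ and $\tilde\omega_{b,r}^2\leq D^r$.
Since $\|U\|=O(\sigma^{4p})$, \eqref{eq.crude} gives $[U]=O(k\sigma^{4p})$.
By \eqref{eq.hyp}, this is at most $N\leq e^D$.
The bound $[\xi\ell]=O(k\lambda)$ follows from \eqref{eq.coef} with $m=1$.

Next, put $X_0:=\ell(\xi)(\beta+t)(\beta'+t')$.
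By \eqref{eq.Qnorm}, $X-X_0=\ell R_1$ with $\|R_1\|=O(D^{-2})$, so \eqref{eq.crude} gives $[X-X_0]=o(k)$ and $[X-X_0]_*=o(1)$.
Also,
\[
[X_0]=\bigg(\omega_{0,0}+\omega_{1,0}+\sum_{r=1}^p\frac{\lambda^r\omega_{0,r}}{r!}\bigg)^2\sum_{j\geq0}\frac{\kappa^{j/2}}{\sqrt{j!}},
\]
and likewise for $[X_0]_*$.
For $1\leq r\leq p$, the bounds $LD\mu\leq\kappa=o(1)$ and $\rho(LD)^p=o(1)$ give $\lambda^r\omega_{0,r}=o(\sqrt k)$ and $\lambda^r\tilde\omega_{0,r}=o(1)$.
Moreover, $\omega_{1,0}=\sqrt D=o(\sqrt k)$.
Therefore
\[
[X_0-1]=[X_0]-\omega_{0,0}^2=o(k),\qquad[X_0]_*=1.9^2+o(1),
\]
which proves both claims about $X$.

It remains to bound $[V]$.
We first show that $V$ has no terms of low order.
Modulo the ideal $((h')^{p+1},t')$, we have $w'\equiv1$ and $\ell(\xi)\beta'\equiv\ell(\xi+h')$.
So $V$ is congruent to the value at $\xi+h'$ of
\[
Q+\Omega+t\ell+\rho\,\Omega Q.
\]
By \eqref{eq.Q}, $\Pi$ annihilates this function, so it is a combination of the $H_m$ with $m>p$.
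By \eqref{eq.appell}, it follows that $V_{b,r,0,r',j}=0$ whenever $r'+j\leq p$.
The same holds with primed and unprimed variables exchanged.
Thus $V$ only has terms whose indices satisfy
\begin{equation}
\label{eq.admissible}
(b=1\text{ or }r+j>p)\quad\text{and}\quad(b'=1\text{ or }r'+j>p).
\end{equation}

Write $V=V_0+V_1$, where
\[
V_0:=Q_0(\xi+h',h,t)+Q_0(\xi+h,h',t')+X_0-\ell_0(\xi+h+h')-tt'.
\]
It suffices to bound the contributions to $[V_0]$ and $[V_1]$ of the indices \eqref{eq.admissible}.
We split the factor $\kappa^{j/2}$ evenly between the two sides.
If $r+j>p$, then $LD\mu\leq\kappa$ and \eqref{eq.small} give
\begin{equation}
\label{eq.side}
\lambda^r\omega_{0,r}\kappa^{j/4}\leq\sqrt\rho\,\sigma^r+\sqrt k\,\kappa^{r/2+j/4}\leq\sqrt\rho\,\sigma^r+2/D.
\end{equation}

By \eqref{eq.Qnorm}, $V_1=R_0+\ell R_1$, where $R_0$ and $R_1$ have degree $\leq4p$ in $\xi$ and norm $O(D^{-2})$.
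By \eqref{eq.side}, the indices \eqref{eq.admissible} satisfy $\omega_{b,r}\kappa^{j/4}\leq D^{(r+1)/2}$, and likewise on the primed side.
So by \eqref{eq.crude}, the contribution of $V_1$ is $O(1/D)$.

By \eqref{eq.appell} and \eqref{eq.Q0}, the coefficients of $V_0$ have modulus at most
\[
\frac{4\lambda^{r+r'+j}}{r!\,r'!\,j!}.
\]
They vanish unless $r,r'\leq2p$.
Furthermore, $b=1$ forces $r=0$, $b'=1$ forces $r'=0$, and the coefficient of $tt'H_0$ is zero.
For $r\leq2p$, the bound \eqref{eq.side} is $O(1/D)$.
So a side with $b=0$ contributes a factor $O(1/D)$, while a side with $b=1$ contributes a factor of at most $\sqrt D$.
The terms with $(b,b')\neq(1,1)$ therefore contribute $O(D^{-1/2})$ in total.
The terms with $b=b'=1$ contribute $D\sum_{j\geq1}\kappa^{j/2}/\sqrt{j!}=O(1/D)$.
Hence $[V]=O(D^{-1/2})$.
\end{proof}

\end{document}
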